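\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,esint}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\hO}{\widehat\Omega}
\newcommand{\hQ}{\widehat Q}
\DeclareMathOperator*{\osc}{osc}

\title[Nonconvex parabolic equations with oblique boundary data]{Second order boundary regularity for nonconvex fully nonlinear parabolic equations with oblique boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove pointwise $H^{2+\alpha}$ regularity at the boundary for viscosity solutions of fully nonlinear parabolic oblique derivative problems, without convexity and on moving boundaries of class $H^{1+\gamma}$. In $n\le3$ space dimensions it holds at every boundary point. In all dimensions it holds, at each time, outside a set of Hausdorff dimension less than $n-1$.
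\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the second derivatives, at the boundary, of viscosity solutions of
\begin{equation}\label{main}
\begin{cases}
F(D^2u,Du,u,X,t)-u_t=f &\text{in }\Omega,\\
\beta\cdot Du+\sigma u=g &\text{on }\Gamma .
\end{cases}
\end{equation}
Here $\Omega$ is the part of a parabolic cylinder lying above a graph $\Gamma=\{y=\varphi(x,t)\}$, the field $\beta$ points strictly into $\Omega$, and $F$ is uniformly elliptic. We do not assume that $F$ is convex, concave or differentiable. Precise hypotheses are in subsection \ref{notation}.

For the classical theory of elliptic oblique derivative problems see \cite{Lieb}. Viscosity solutions were studied by Milakis and Silvestre \cite{MS} for the Neumann condition and by Li and Zhang \cite{LZ} for oblique conditions. Both papers obtain $C^{2,\alpha}$ estimates for convex $F$. For linear and Bellman equations, a boundary of class $C^{1,\gamma}$ is known to be enough; see Safonov \cite{Saf} and the accounts in \cite{Lieb,DL}.

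In the parabolic case, Wang \cite{W1,W2} developed the interior and Dirichlet theory. Chatzigeorgiou and Milakis \cite{CM} proved the pointwise $H^{2+\alpha}$ estimate for \eqref{main} when $F=F(D^2u)$ is convex, $\Gamma$ is flat and $\sigma=0$. Byun and Han \cite{BH} obtained $L^p$ estimates for the Hessian. Bessa, Oliveira and Regis \cite{BOR} recently treated variable coefficients on a flat boundary, by perturbation from the constant coefficient problem.

Without convexity, interior $C^{2,\alpha}$ estimates hold in dimension two \cite{Nir}, fail in dimension five \cite{NTV}, and are open in dimensions three and four (see \cite{Chu3}). Interior partial regularity was proved in \cite{ASS} for $F\in C^1$ and in \cite{GH} for some nondifferentiable operators. For arbitrary $F$, Chu \cite{Chu1} showed that pointwise $C^{2,\alpha}$ expansions exist outside a set of dimension $n-\varepsilon$. Such results give no information on a hypersurface. For the Dirichlet problem, convexity is not needed at boundary points \cite{SS,LiZ,ABV}. Oblique problems are different, because a singular solution which is constant along $\beta$ satisfies the boundary condition.

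Our purpose is to remove convexity from the theorem of \cite{CM}. We take $\beta,\sigma,g\in H^{1+\gamma}$ and $f\in H^\gamma$, and we only require $\varphi\in H^{1+\gamma}$. The results are the following.
\begin{enumerate}
\item \emph{For every $n$ and every $F$}, and at every time, $u$ is punctually $H^{2+\alpha}$ at all points of the boundary outside a set of Hausdorff dimension less than $n-1$ (Theorem \ref{thm-partial}).
\item If the restrictions of $F$ to the directions orthogonal to $\beta$ have interior elliptic $C^{2,\alpha}$ estimates, then $u$ is punctually $H^{2+\alpha}$ at every boundary point, with an estimate (Theorem \ref{thm-every}). This covers \emph{every $F$ when $n\le3$}, and convex or concave $F$ in all dimensions (Corollary \ref{cor-three}).
\item The condition in (2) is necessary for uniform estimates (Proposition \ref{prop-necessary}). For $n\ge6$ the exceptional set in (1) can be nonempty.
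\end{enumerate}
Stationary solutions are allowed, so the results also apply to elliptic problems. They concern expansions at boundary points; we make no claim about interior points.

We follow Caffarelli's approximation method \cite{CC}, in the pointwise form without flattening used in \cite{LiZ}. In the limiting Neumann problem, the trace of the solution satisfies an equation in fewer variables. This idea comes from \cite{MS,CM}. As in Andrews \cite{An}, the H\"older continuity of $u_t$ lets us work with an elliptic equation at a fixed time. The closest predecessor of the case $n=3$ is an interior elliptic theorem of Chu \cite{Chu2}. He combines Krylov's boundary estimate with Nirenberg's theorem to obtain $C^{2,\alpha}$ expansions along a $C^2$ surface on which a directional derivative is constant; there the solution is defined on both sides of the surface. For (1), no trace equation is available on the curved boundary. Instead we show that the distance from $u$ to quadratic polynomials decays in $L^p$ along the boundary, for a small $p>0$. This decay comes from the $W^{3,\varepsilon}$ estimate of \cite{CS,ASS} and, unlike that estimate, is stable under H\"older perturbations.

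Section \ref{prelim} contains the definitions, the results we quote and a change of variables. In Section \ref{holder} we prove a H\"older estimate and approximate \eqref{main} by Neumann problems. Section \ref{first} treats the first derivatives in the Neumann case. Section \ref{second} treats the second derivatives, first in the Neumann case and then in general. Two auxiliary results are proved in the appendix.

\section{Preliminaries}\label{prelim}

\subsection{Notation and definitions}\label{notation}
Let $n\ge2$. We write $X=(x,y)\in\R^{n-1}\times\R$, $P=(X,t)$ and $|P-P'|=\max\{|X-X'|,|t-t'|^{1/2}\}$. Balls in $\R^{n-1}$ are denoted by $B'_r$. We set $Q_r(P_0)=B_r(X_0)\times(t_0-r^2,t_0]$, and $Q_r^+$, $Q_r^*$, $\hQ_r$ are the parts of $Q_r$ where $y>0$, $y=0$, $y\ge0$. The spaces $H^\alpha$, $H^{1+\alpha}$ are the usual parabolic H\"older spaces, and $\M^\pm_{\lambda,\Lambda}$ are the Pucci operators on the symmetric matrices $S_n$. For $N\in S_{n-1}$ and $a\in\R$, $N\oplus a\in S_n$ is the block diagonal matrix.

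Let $\mathcal P$ be the space of polynomials $R(X,t)=q(X)+ct$ with $\deg q\le2$, and put
\[
\|R\|_{P_0}=|R(P_0)|+|DR(P_0)|+|D^2R|+|R_t| .
\]
Given a continuous function $\varphi(x,t)$, let
\[
\Omega=Q_1\cap\{y>\varphi\},\qquad \Gamma=Q_1\cap\{y=\varphi\},\qquad \hO=\Omega\cup\Gamma .
\]
We say that $u$ is \emph{punctually $H^{2+\alpha}$} at $P_0\in\Gamma$ if $|u-R|\le C|P-P_0|^{2+\alpha}$ in $\hO\cap Q_r(P_0)$ for some $R\in\mathcal P$ and $C,r>0$.

Throughout, $F$ satisfies, for all values of its arguments,
\begin{equation}\label{ellip}
F(M,\zeta,z,P)-F(M',\zeta',z',P)\le\M^+_{\lambda,\Lambda}(M-M')+L|\zeta-\zeta'|+L|z-z'| .
\end{equation}
A smooth function $\phi$ \emph{touches $u$ from above} at $P$ if $\phi(P)=u(P)$ and $\phi\ge u$ in the part of some $Q_r(P)$ where $u$ is defined.

\begin{defn}
A function $u\in C(\hO)$ is a viscosity solution of \eqref{main} if, whenever $\phi$ touches $u$ from above at $P$,
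\[
F(D^2\phi,D\phi,u,P)-\phi_t\ge f,\qquad\text{or}\qquad P\in\Gamma\ \text{ and }\ \beta\cdot D\phi+\sigma u\ge g,
\]
and the same holds with reversed inequalities whenever $\phi$ touches $u$ from below.
\end{defn}

Solutions in the sense of \cite{CM}, where the second alternative is required on $\Gamma$, are included. We regard $\beta,\sigma,g$ as functions of $(x,t)$. Fix $\gamma\in(0,1)$, $\delta_0>0$ and $K>0$ with $|u|\le K$.

\begin{defn}
Condition \textup{(A)} holds at $P_0\in\Gamma\cap Q_{1/2}$ if the following are true.
\begin{enumerate}
\item[(A1)] There are affine functions $\varphi_0,\beta_0,\sigma_0,g_0$ of $x-x_0$ such that, for $t\le t_0$ and $\varrho=\max\{|x-x_0|,|t-t_0|^{1/2}\}<1/4$,
\[
|\varphi-\varphi_0|+|\beta-\beta_0|+|\sigma-\sigma_0|\le L\varrho^{1+\gamma},\qquad |g-g_0|\le K\varrho^{1+\gamma}.
\]
The values at $x_0$ and the gradients of $\varphi_0,\beta_0,\sigma_0$ are bounded by $L$, and those of $g_0$ by $K$.
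\item[(A2)] $\beta(P_0)\cdot(-\xi,1)\ge\delta_0$, where $\xi=D\varphi_0$.
\item[(A3)] For $P\in\hO\cap Q_{1/4}(P_0)$ we have $|f(P)-f(P_0)|\le K|P-P_0|^\gamma$ and
\[
|F(M,\zeta,z,P)-F(M,\zeta,z,P_0)|\le|P-P_0|^\gamma\big(K+L(|M|+|\zeta|+|z|)\big).
\]
\end{enumerate}
\end{defn}

Condition (A1) holds at every point if $\varphi,\beta,\sigma,g\in H^{1+\gamma}$. A constant is \emph{universal} if it depends only on $n,\lambda,\Lambda,\delta_0,L$.

For $b\in\R^n\setminus\{0\}$ we identify Hessians of functions on the hyperplane $b^\perp$ with matrices $N\in S_n$ such that $Nb=0$.

\begin{defn}\label{def-across}
Let $\bar\alpha\in(0,1]$ and $\bar C\ge1$. A uniformly elliptic operator $F_0$ on $S_n$ is \emph{$(\bar\alpha,\bar C)$-regular across $b$} if the following holds for every $M\in S_n$. Every viscosity solution $w$ of $F_0(M+D^2w)=F_0(M)$ in the unit ball of $b^\perp$, continuous up to the boundary, satisfies
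\[
\inf_{\deg q\le2}\ \sup_{|X|<r}|w-q|\le\bar Cr^{2+\bar\alpha}\sup|w|\qquad\text{for }0<r\le1 .
\]
\end{defn}

This property is preserved, with the same constants, when $F_0$ is replaced by the operator $\mu^{-1}(F_0(M+\mu\,\cdot)-F_0(M))$, $\mu>0$.

\subsection{Known estimates}
We use the following results. Their constants depend on the dimension, the ellipticity and the other quantities displayed.
\begin{enumerate}
\item[(K1)] (Krylov--Safonov; \cite{W1,CKS}.) Suppose that $\M^-(D^2v)-|Dv|-k\le v_t\le\M^+(D^2v)+|Dv|+k$ in $Q_1$. Then $\|v\|_{H^\alpha(Q_{1/2})}\le C(\sup|v|+k)$ for some $\alpha>0$. If $v\ge0$, then $v(P')\le C_\tau(v(P)+k)$ for $P,P'\in Q_{1/2}$ with $t\ge t'+\tau$, $\tau>0$.
\item[(K2)] (\cite{W2}.) If $G$ is uniformly elliptic, $G(0)=0$ and $G(D^2v)=v_t$ in $Q_1$, then $\|v\|_{H^{1+\alpha}(Q_{1/2})}\le C\sup|v|$ for some $\alpha>0$.
\item[(K3)] (Krylov; \cite[Section 2]{W2}.) Let $v\in C(\hQ_1)$ satisfy $\M^-(D^2v)\le v_t\le\M^+(D^2v)$ in $Q_1^+$, with $\sup|v|+\|v\|_{H^{1+\alpha}(Q_1^*)}\le1$. There is $\alpha'\in(0,\alpha]$ such that for each $P_0\in Q^*_{1/2}$ some affine function $l(X)$ satisfies $|Dl|\le C$ and $|v-l|\le C|P-P_0|^{1+\alpha'}$ in $\hQ_{1/2}(P_0)$.
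\item[(K4)] (\cite{CIL}, \cite[Chapters 4, 5]{CC}.) Let $H$ be uniformly elliptic. The comparison principle holds for $H(D^2w)=c$, and the Dirichlet problem in a ball is solvable for continuous data. The modulus of continuity of $w$ in the closed ball depends only on the data, $|c-H(0)|$ and the ellipticity.
\item[(K5)] ($W^{3,\varepsilon}$ estimate; \cite[Lemma 5.2]{ASS}, see also \cite{CS}.) There is $p\in(0,1)$ with the following property. If $H(D^2w)=H(0)$ and $|w|\le1$ in $B_1'$, there is $\Psi:B'_{1/2}\to[0,\infty]$ with $\int\Psi^p\le C$ such that, for each $x$, some quadratic polynomial $q_x$ satisfies $|w-q_x|\le\Psi(x)|\cdot-x|^3$ in $B_1'$.
\end{enumerate}
Estimate (K5) is the $W^{2,\varepsilon}$ estimate applied to the derivatives of $w$. It needs no differentiability of $H$.

\subsection{A change of variables}
Let (A) hold at $P_0$. Define a matrix $A$ by
\[
Ae_i=\kappa(e_i,\xi_i)\quad(i<n),\qquad Ae_n=\kappa\beta(P_0),
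\]
where $\kappa\in(0,1)$ is universal and makes $|A|\le1$. Since $\det A=\kappa^n\beta(P_0)\cdot(-\xi,1)$, the norm $|A^{-1}|$ is universally bounded. Hence there are universal $\lambda_1\le\Lambda_1$ such that $N\mapsto F_0(A^{-\top}NA^{-1})$ has ellipticity constants $\lambda_1,\Lambda_1$ whenever $F_0$ has constants $\lambda,\Lambda$. Let $\mathcal G$ be the set of operators $G$ on $S_n$ with constants $\lambda_1,\Lambda_1$ and $G(0)=0$. It is compact for locally uniform convergence. From now on $\M^\pm=\M^\pm_{\lambda_1/2,2\Lambda_1}$.

A relatively closed set $\Sigma\subset Q_1$ is \emph{$\epsilon$-flat} if $Q_1\cap\{y>\epsilon\}\subset\Sigma\subset\{y\ge-\epsilon\}$.

\begin{defn}\label{def-eps}
Let $G\in\mathcal G$, $d\in\R$, and let $\ell(x)$ be affine. A bounded continuous function $v$ on an $\epsilon$-flat set is an \emph{$\epsilon$-solution with data $(G,d,\ell)$} if, whenever $\phi$ touches $v$ from above at $P$,
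\[
G(D^2\phi)-\phi_t\ge d-\epsilon(1+|D\phi|+|D^2\phi|),\qquad\text{or}\qquad y\le\epsilon\ \text{ and }\ \phi_y\ge\ell(x)-\epsilon(1+|D\phi|),
\]
and the symmetric condition holds when $\phi$ touches from below. A \emph{Neumann solution} for $G$ is a $0$-solution with data $(G,0,0)$.
\end{defn}

\begin{remark}\label{rem-strong}
If $\phi$ touches a $0$-solution from above at a point of $Q_1^*$, then $\phi_y\ge\ell$ there, and symmetrically from below. Indeed, for $\delta>0$ the function $\phi+\delta y-jy^2$ also touches, and it violates the first alternative when $j$ is large.
\end{remark}

For $0<r\le1/4$ the map $T(X,t)=(X_0+rAX,\,t_0+r^2t)$ sends $Q_1$ into $Q_r(P_0)$.

\begin{lemma}\label{lem-rescale}
Let $u$ solve \eqref{main} and let \textup{(A)} hold at $P_0$. Let $R\in\mathcal P$ and $\mu>0$ satisfy $|u-R|\le\mu r^2$ in $\hO\cap Q_r(P_0)$. Then
\[
v=\frac{(u-R)\circ T}{\mu r^2}\quad\text{on }\Sigma=Q_1\cap T^{-1}(\hO)
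\]
is an $\epsilon$-solution with $|v|\le1$ and
\[
\epsilon=C_0r^\gamma\Big(1+\frac{K+\|R\|_{P_0}}{\mu}\Big),\qquad C_0\text{ universal}.
\]
With $F_0=F(\cdot,DR(P_0),R(P_0),P_0)$, its data satisfy
\[
\mu d=f(P_0)+R_t-F_0(D^2R),\qquad \mu r\ell(0)=\kappa(g-\beta\cdot DR-\sigma R)(P_0).
\]
If $F_0$ is $(\bar\alpha,\bar C)$-regular across $\beta(P_0)$, then $G$ is $(\bar\alpha,C\bar C)$-regular across $e_n$, with $C$ universal.
\end{lemma}

\begin{proof}
Put $K'=K+\|R\|_{P_0}$ and $\tilde P=(\tilde x,\tilde y,\tilde t)=T(P)$. By (A1),
\[
\tilde y-\varphi(\tilde x,\tilde t)=\kappa ry\,\beta(P_0)\cdot(-\xi,1)+O(r^{1+\gamma}).
\]
So $\Sigma$ is $Cr^\gamma$-flat, and $|y|\le Cr^\gamma$ when $\tilde P\in\Gamma$.

If $\phi$ touches $v$ from above at $P$, then $R+\mu r^2\phi\circ T^{-1}$ touches $u$ from above at $\tilde P$. Its Hessian, gradient and time derivative are
\[
D^2R+\mu A^{-\top}D^2\phi\,A^{-1},\qquad DR(\tilde P)+\mu rA^{-\top}D\phi,\qquad R_t+\mu\phi_t .
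\]
By \eqref{ellip} and (A3), replacing $F$ by $F_0$ and $f$ by $f(P_0)$ makes an error of at most $Cr^\gamma(K'+\mu(1+|D\phi|+|D^2\phi|))$. Thus the interior inequality gives the first alternative of Definition \ref{def-eps} with
\[
G(N)=\mu^{-1}\big[F_0(D^2R+\mu A^{-\top}NA^{-1})-F_0(D^2R)\big].
\]

Let $m=g-\beta\cdot DR-\sigma R$. Since $A^{-1}\beta(P_0)=\kappa^{-1}e_n$ and $|\beta(\tilde P)-\beta(P_0)|\le Cr$, the boundary inequality gives
\[
\kappa^{-1}\mu r\phi_y\ge m(\tilde P)-C\mu r^2(1+|D\phi|).
\]
On $\Gamma\cap Q_r(P_0)$ we have $\tilde y=\varphi_0(\tilde x)+O(r^{1+\gamma})$. Hence, by (A1), $m(\tilde P)=m_0(\tilde x)+O(K'r^{1+\gamma})$ there, where $m_0$ is affine, $m_0(x_0)=m(P_0)$ and $|Dm_0|\le CK'$. Also $\tilde x=x_0+\kappa rx+O(r^{1+\gamma})$ at these points. This gives the second alternative with $\ell(x)=\kappa m_0(x_0+\kappa rx)/(\mu r)$. Test functions from below are treated in the same way.

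Finally, $A^{-\top}(N\oplus0)A^{-1}=\Pi^\top N\Pi$, where $\Pi$ consists of the first $n-1$ rows of $A^{-1}$. We have $\Pi\beta(P_0)=0$, and $\Pi:\beta(P_0)^\perp\to\R^{n-1}$ and its inverse are universally bounded. The substitution $w\mapsto\mu\,w\circ\Pi$ turns the equations of Definition \ref{def-across} for $G$ into those for $F_0$. This proves the last assertion.
\end{proof}

\section{H\"older Estimates}\label{holder}

Let $\mathcal S(\epsilon,k)$ be the class of bounded continuous functions $v$, defined on an $\epsilon$-flat set $\Sigma$, such that whenever $\phi$ touches $v$ or $-v$ from above,
\[
\M^+(D^2\phi)-\phi_t+|D\phi|\ge-k,\qquad\text{or}\qquad y\le\epsilon\ \text{ and }\ \phi_y+\tfrac12|D\phi|\ge-k .
\]
If $2\epsilon\le\min\{1,\lambda_1\}$, every $\epsilon$-solution belongs to $\mathcal S(\epsilon,1+|d|+\|\ell\|)$, where $\|\ell\|=\sup_{B_1'}|\ell|$.

\begin{thm}[H\"older estimate above scale $\epsilon$]\label{thm-holder}
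There is a universal $\alpha_1\in(0,1)$ such that, for $v\in\mathcal S(\epsilon,k)$ and $\tau<1$,
\[
|v(P)-v(P')|\le C_\tau(\sup|v|+k)\,(|P-P'|+\epsilon)^{\alpha_1}\qquad\text{for }P,P'\in\Sigma\cap Q_\tau .
\]
\end{thm}

\begin{proof}
We use a barrier like those of \cite{LZ,CM}. We claim that there are universal $\rho,\theta,\epsilon_0\in(0,1)$ such that
\begin{equation}\label{osc}
v\in\mathcal S(\epsilon_0,\epsilon_0),\quad 0\le v\le1\qquad\Longrightarrow\qquad\osc_{\Sigma\cap Q_\rho}v\le1-\theta .
\end{equation}
Replacing $v$ by $1-v$ if necessary, assume $v(e_n/2,-1/2)\ge1/2$. For small $\rho$ and $\epsilon_0<\rho/4$, consider the compact set
\[
D=\Sigma\cap\{|x|\le1/2,\ y\le\rho,\ -1/4\le t\le0\}.
\]
A chain of Harnack inequalities (K1) in $\{y>\rho/2\}$ gives $v\ge c=c(\rho)>0$ on $D\cap\{y=\rho\}$, provided $\epsilon_0$ is small depending on $\rho$. Let
\[
\psi=c\Big[\frac14+\frac{y}{4\rho}+\frac{y^2}{4\rho^2}-4(|x|^2-t)\Big].
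\]
Then $\psi\le v$ at the points of $D$ where $y=\rho$, $|x|=1/2$ or $t=-1/4$. In $D$ we have $c/(8\rho)\le\psi_y\le3c/(4\rho)$ and $|D_x\psi|\le4c$. Therefore, for $\rho$ universally small,
\[
\M^-(D^2\psi)-\psi_t-|D\psi|\ge c\Big(\frac{\lambda_1}{4\rho^2}-16n\Lambda_1-8-\frac3{4\rho}\Big)\ge c,\qquad \psi_y-\tfrac12|D\psi|\ge c .
\]
If $\epsilon_0<c$, a negative minimum of $v-\psi$ on $D$ would contradict both alternatives. So $v\ge\psi\ge c(3/16-8\rho^2)\ge c/8$ in $\Sigma\cap Q_\rho$, which proves \eqref{osc}.

Now let $P_1\in Q^*_\tau$ and $\omega(r)=\osc_{\Sigma\cap Q_r(P_1)}v$. The function $v(X_1+rX,t_1+r^2t)$ belongs to $\mathcal S(\epsilon/r,rk)$. Thus \eqref{osc} gives
\[
\omega(\rho r)\le(1-\theta)\big(\omega(r)+rk/\epsilon_0\big)\qquad\text{for }\epsilon/\epsilon_0\le r\le1-\tau .
\]
By iteration, $\omega(r)\le C_\tau(\sup|v|+k)(r+\epsilon)^{\alpha_1}$. Let $t'\le t$ and take $P_1=(x,0,t)$. If $y\le4(|P-P'|+\epsilon)$, this is already the desired estimate. Otherwise we combine it with (K1) in a cylinder at $P$ of radius comparable to $\min\{y,1-\tau\}$, decreasing $\alpha_1$ if needed.
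\end{proof}

\begin{prop}[Approximation by Neumann solutions]\label{prop-approx}
There is a universal $C$ with the following property. For every $\delta>0$ there is $\epsilon>0$ such that, if $v$ is an $\epsilon$-solution with data $(G,d,\ell)$ and $|v|\le1$, then
\begin{enumerate}
\item[(i)] $|d|+\|\ell\|\le C$;
\item[(ii)] there are $R_1\in\mathcal P$ and a Neumann solution $h$ for some $\tilde G\in\mathcal G$, with $|h|+|R_1|\le C$ in $\hQ_1$, such that
\[
|v(x,y,t)-(h+R_1)(x,y^+,t)|\le\delta\qquad\text{in }\Sigma\cap Q_{3/4}.
\]
\end{enumerate}
If $G$ is $(\bar\alpha,\bar C)$-regular across $e_n$, then $\tilde G$ can be taken $(\bar\alpha,\bar C)$-regular across $e_n$ too, with $\epsilon$ depending also on $\bar\alpha,\bar C$.
\end{prop}

\begin{proof}
(i) Otherwise there are $\epsilon_j$-solutions $v_j$ with $|v_j|\le1$, $\epsilon_j\to0$ and $m_j=|d_j|+\|\ell_j\|\to\infty$. Then $v_j/m_j$ is an $\epsilon_j$-solution with data $(m_j^{-1}G_j(m_j\,\cdot),\,d_j/m_j,\,\ell_j/m_j)$, and it tends to zero uniformly. By Proposition \ref{prop-closed}, the zero function is a $0$-solution for some data with $|d|+\|\ell\|=1$. Testing with $\phi=0$ and using Remark \ref{rem-strong}, we get $d=0$ and $\ell=0$, a contradiction.

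(ii) Suppose that the assertion fails for some $\delta$ along a sequence $v_j$ with $\epsilon_j\to0$. By (i), the data converge to some $(G,d,\ell)$ along a subsequence. By Theorem \ref{thm-holder} and the Arzel\`a--Ascoli argument, we may also assume that
\[
\sup_{\Sigma_j\cap Q_\tau}|v_j(x,y,t)-v_\infty(x,y^+,t)|\to0\qquad\text{for all }\tau<1,
\]
with $v_\infty\in C(\hQ_1)$. By Proposition \ref{prop-closed}, $v_\infty$ is a $0$-solution with data $(G,d,\ell)$, and $G$ is regular across $e_n$ if the $G_j$ are. Let $M=D^2(y\ell(x))$ and $R_1=y\ell(x)+(G(M)-d)t$. Then $h=v_\infty-R_1$ is a Neumann solution for $\tilde G=G(M+\cdot)-G(M)$. This is a contradiction for large $j$.
\end{proof}

\section{H\"older Estimates for the first derivatives}\label{first}

The results of this section are essentially those of \cite[Sections 4.1, 4.2 and 5.1]{CM}. Since convexity is a standing assumption there, we include proofs.

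\begin{lemma}\label{lem-diff}
Let $h,h'$ be Neumann solutions for the same $G$. If $\phi$ touches $h-h'$ from above, then $\M^+(D^2\phi)-\phi_t\ge0$, or $y=0$ and $\phi_y\ge0$. In particular $h-h'\in\mathcal S(0,0)$. At points with $y>0$ only the equation is used.
\end{lemma}

\begin{proof}
Suppose that $\phi$ touches at $P_0$, that $\M^+(D^2\phi)-\phi_t<0$ there, and that $\phi_y(P_0)<0$ if $y_0=0$. These inequalities persist near $P_0$, and we may assume that the contact is strict. Adding $\delta/(t_0-t)$ to $\phi$ preserves them and moves the maximum of $h-h'-\phi$ to a nearby point with $t<t_0$. We may therefore assume that $h-h'-\phi$ has a strict maximum at $P_0$ over a full compact neighbourhood in $\{y\ge0\}$. Over pairs of points in this neighbourhood, maximize
\[
h(P)-h'(P')-\tfrac12\phi(P)-\tfrac12\phi(P')-j\big(|X-X'|^2+(t-t')^2\big).
\]
The maximum points $P_j,P_j'$ tend to $P_0$ as $j\to\infty$. If $y_j=0$, then $h$ is touched from above by a function with $y$-derivative $\frac12\phi_y-2jy_j'<0$. If $y_j'=0$, then $h'$ is touched from below by a function with $y$-derivative $-\frac12\phi_y+2jy_j>0$. Both are excluded by Remark \ref{rem-strong}, so the two points are interior. The theorem on sums \cite[Theorem 3.2]{CIL}, applied to $h-\phi/2$ and $h'+\phi/2$ in $\R^{n+1}$, gives $s\in\R$ and $N\le N'$ with
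\[
G\big(N+\tfrac12D^2\phi(P_j)\big)\ge s+\tfrac12\phi_t(P_j),\qquad G\big(N'-\tfrac12D^2\phi(P_j')\big)\le s-\tfrac12\phi_t(P_j').
\]
Subtracting and letting $j\to\infty$, we obtain $\M^+(D^2\phi)-\phi_t\ge0$ at $P_0$, a contradiction.
\end{proof}

\begin{thm}[Estimates for $h_t$ and $h_y$]\label{thm-first}
There are universal $\alpha_0\in(0,1)$ and $C$ such that every Neumann solution with $|h|\le1$ satisfies $\|h_t\|_{H^{\alpha_0}(\hQ_{3/4})}\le C$. Moreover, there is a function $a$ with $\|a\|_{C^{\alpha_0}(B'_{1/2})}\le C$ such that
\begin{equation}\label{hy}
|h_y-a(x_0)y|\le Cr^{1+\alpha_0}\qquad\text{in }\hQ_r(x_0,0,0),\quad\text{for }|x_0|<1/2,\ r\le1/4 .
\end{equation}
\end{thm}

\begin{proof}
By Lemma \ref{lem-diff}, Theorem \ref{thm-holder} with $\epsilon=k=0$ applies in smaller half-cylinders to the differences $h(X+se_i,t)-h(X,t)$, $i<n$, and $h(X,t-s)-h(X,t)$. We iterate with \cite[Lemma 5.6]{CC}, in its one-sided form for $t$ (see \cite[Section 4.2]{CM}). Each step raises the H\"older exponent of $h$ by $\alpha_1$ in $x_i$ and by $\alpha_1/2$ in $t$. After a universal number of steps, $h$ is Lipschitz in $x$ and $t$. One more step bounds $D_xh$ and $h_t$ in $H^{\alpha_1}(\hQ_\tau)$ for each $\tau<1$.

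In particular, the trace of $h$ on $Q_\tau^*$ is bounded in $H^{1+\alpha_1}$. So (K3) gives affine approximations $l_{P_0}$ at boundary points, and comparing them shows that $Dl_{P_0}$ is H\"older continuous in $P_0$. Applying (K2) to $h-l_{(x,0,t)}$ in $Q_{y/2}(x,y,t)$, we get $|Dh(x,y,t)-Dl_{(x,0,t)}|\le Cy^{\alpha'}$ for small $y$. Hence $Dh$ is continuous and universally bounded in $\hQ_{7/8}$.

Next, $h_y=0$ on $Q^*_{7/8}$. Indeed, suppose that $h_y<-m<0$ near a boundary point $P_0$. The function $h+my-j(|x-x_0|^2+t_0-t)$ is decreasing in $y$ there. For large $j$, its maximum over a small closed half-cylinder at $P_0$ is attained on $\{y=0\}$ close to $P_0$. This contradicts Remark \ref{rem-strong}. The opposite sign is excluded in the same way.

In the interior, $h_y$ is a locally uniform limit of difference quotients. By Lemma \ref{lem-diff} it satisfies the Pucci inequalities in (K3). Since it vanishes on the boundary, (K3) gives \eqref{hy} with $|a|\le C$. Evaluating \eqref{hy} for two centres $x_0,x_1$ at the point $(x_0,|x_0-x_1|,0)$ gives the H\"older bound for $a$.
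\end{proof}

From now on $\alpha_0$ is this exponent, and $p$ is the exponent in (K5) for dimension $n-1$ and constants $\lambda_1,\Lambda_1$.

\section{H\"older Estimates for the second derivatives}\label{second}

\subsection{$H^{2+\alpha}$-estimates for the homogeneous Neumann case}
Let $h$ be a Neumann solution for $G$ with $|h|\le1$. Put $V(x)=h(x,0,0)$ and $c(x)=h_t(x,0,0)$. Integrating the estimates of Theorem \ref{thm-first} in $t$ and then in $y$, we get
\begin{equation}\label{split}
\big|h-V(x)-\tfrac12a(x_0)y^2-c(x_0)t\big|\le Cr^{2+\alpha_0}\qquad\text{in }\hQ_r(x_0,0,0)
\end{equation}
for $|x_0|<1/2$ and $r\le1/4$.

\begin{prop}\label{prop-trace}
$V$ is a viscosity solution of $G(D^2V\oplus a(x))=c(x)$ in $B'_{1/2}$.
\end{prop}

\begin{proof}
Let $\psi$ touch $V$ from below at $x_0$, and let $\delta>0$. In the box $\{|x-x_0|\le r,\ 0\le y\le2r,\ -r^2\le t\le0\}$ consider
\[
\phi=\psi(x)+\tfrac12a(x_0)y^2+c(x_0)t-\delta\big(|x-x_0|^2+(y-r)^2-t\big).
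\]
By \eqref{split}, $h-\phi\le Cr^{2+\alpha_0}$ at $(x_0,r,0)$, while $h-\phi\ge\delta r^2-Cr^{2+\alpha_0}$ on the parabolic boundary of the box. For small $r$ the minimum of $h-\phi$ is therefore attained off the parabolic boundary. At that point
\[
G\big(D^2\psi\oplus a(x_0)-2\delta I\big)\le c(x_0)+\delta .
\]
Let $r\to0$ and then $\delta\to0$. The other inequality is symmetric.
\end{proof}

Define
\[
E_h(x,r)=r^{-2}\inf_{R\in\mathcal P}\ \sup_{\hQ_r(x,0,0)}|h-R| .
\]
This quantity and its analogues below are Borel in $x$, being countable infima of lower semicontinuous functions.

\begin{thm}[Second order estimates for the Neumann problem]\label{thm-flat}
Let $0<r\le1/8$.
\begin{enumerate}
\item[(i)] For every $G\in\mathcal G$, $\displaystyle\int_{B'_{1/8}}E_h(x,r)^p\,dx\le Cr^{\alpha_0p}$, with $C$ universal.
\item[(ii)] If $G$ is $(\bar\alpha,\bar C)$-regular across $e_n$ and $0<\alpha<\min\{\alpha_0,\bar\alpha\}$, then $E_h(0,r)\le Cr^\alpha$, with $C$ depending also on $\alpha,\bar\alpha,\bar C$.
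\end{enumerate}
\end{thm}

\begin{proof}
Let $e(x,r)=r^{-2}\inf_{\deg q\le2}\sup_{B'_r(x)}|V-q|$. By \eqref{split}, $E_h\le e+Cr^{\alpha_0}$, so it suffices to estimate $e$.

\emph{Step 1.} Fix $|x_0|\le1/4$ and $r\le1/8$. Let $w$ solve $G(D^2w\oplus a(x_0))=c(x_0)$ in $B'_r(x_0)$, with $w=V$ on the boundary. By Proposition \ref{prop-trace} and the H\"older continuity of $a$ and $c$, the function $V$ solves this equation up to an error $Cr^{\alpha_0}$. Comparison with $w\pm Cr^{\alpha_0}(r^2-|x-x_0|^2)$ gives
\begin{equation}\label{Vw}
|V-w|\le Cr^{2+\alpha_0}\qquad\text{in }B'_r(x_0).
\end{equation}
Let $q$ attain $e(x_0,r)$ and put $m=e(x_0,r)+r^{\alpha_0}$. Then $|w-q|\le Cmr^2$. Choose $s\in\R$ so that $M=(D^2q+2sI)\oplus a(x_0)$ satisfies $G(M)=c(x_0)$. The function $\tilde w=w-q-s|x-x_0|^2$ solves
\[
G(M+D^2\tilde w\oplus0)=G(M).
\]
By the maximum principle, $\tilde w(x_0)$ lies between the extreme boundary values of $\tilde w$. Since $|\tilde w(x_0)|\le Cmr^2$, and $|\tilde w+sr^2|\le Cmr^2$ on the boundary, we get $|s|\le Cm$. Hence $|\tilde w|\le Cmr^2$.

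\emph{Step 2.} Let $\eta\le1/2$. Apply (K5), rescaled, to $\tilde w$ and use \eqref{Vw}. For $x\in B'_{r/2}(x_0)$ we get
\[
e(x,\eta r)\le Cm\eta\,\Psi\big((x-x_0)/r\big)+C\eta^{-2}r^{\alpha_0}.
\]
Since $p<1$, it follows that
\[
\fint_{B'_{r/2}(x_0)}e(x,\eta r)^p\,dx\le C\eta^pe(x_0,r)^p+C_\eta r^{\alpha_0p}.
\]
Fix $\eta$ with $C\eta^p\le\frac12\eta^{\alpha_0p}$. Let $r_k=\eta^k/8$, $\rho_0=1/4$ and $\rho_{k+1}=\rho_k-r_k/2$, so that $\rho_k\ge1/8$. Put $I_k=\int_{B'_{\rho_k}}e(x,r_k)^p\,dx$. Integrating over $x_0\in B'_{\rho_k}$ and using Fubini's theorem, we find
\[
I_{k+1}\le\tfrac12\eta^{\alpha_0p}I_k+Cr_k^{\alpha_0p}.
\]
Lemma \ref{lem-iter} gives $I_k\le Cr_k^{\alpha_0p}$. Since $r^2e(x,r)$ is nondecreasing in $r$, (i) follows.

\emph{Step 3.} In case (ii), apply Definition \ref{def-across} to $\tilde w$ with $x_0=0$. This gives
\[
e(0,\eta r)\le C\bar C\eta^{\bar\alpha}e(0,r)+C_\eta r^{\alpha_0}.
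\]
Choose $\eta$ with $C\bar C\eta^{\bar\alpha}\le\frac12\eta^\alpha$ and use Lemma \ref{lem-iter} again.
\end{proof}

\subsection{$H^{2+\alpha}$-estimates for the oblique derivative case}
We now state the main results. In all of them $F$ satisfies \eqref{ellip} and $u$ is a viscosity solution of \eqref{main} with $|u|\le K$. Recall that $\alpha_0,p\in(0,1)$ are universal.

\begin{thm}[Boundary $H^{2+\alpha}$-regularity for arbitrary operators]\label{thm-partial}
Let $t_0\in(-1/4,0]$, and assume that \textup{(A)} holds at every point of $\Gamma_{t_0}=\Gamma\cap(B_{1/2}\times\{t_0\})$. Let $0<\alpha<\alpha_*:=\min\{\gamma,\alpha_0\}$. Then the set of points of $\Gamma_{t_0}$ at which $u$ is not punctually $H^{2+\alpha}$ has Hausdorff dimension at most
\[
n-1-p(\alpha_*-\alpha).
\]
\end{thm}

\begin{thm}[Boundary $H^{2+\alpha}$-estimates at a given point]\label{thm-every}
Assume that \textup{(A)} holds at $P_0$, and that $F(\cdot,\zeta,z,P_0)$ is $(\bar\alpha,\bar C)$-regular across $\beta(P_0)$ for all $\zeta,z$. Let $0<\alpha\le\gamma$ and $\alpha<\min\{\alpha_0,\bar\alpha\}$. Then there is $R\in\mathcal P$ with $\|R\|_{P_0}\le CK$ and
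\begin{equation}\label{estimate}
|u(P)-R(P)|\le CK|P-P_0|^{2+\alpha}\qquad\text{for }P\in\hO\cap Q_{1/4}(P_0).
\end{equation}
The polynomial $R$ satisfies both equations of \eqref{main} at $P_0$. The constant $C$ depends only on universal constants and on $\alpha,\gamma,\bar\alpha,\bar C$.
\end{thm}

\begin{cor}\label{cor-three}
Assume that \textup{(A)} holds at $P_0$ and that one of the following is true:
\begin{enumerate}
\item[(a)] $n\le3$;
\item[(b)] for all $M,\zeta,z$, the function $N\mapsto F(M+N,\zeta,z,P_0)$ is convex or concave on the subspace $\{N\in S_n:N\beta(P_0)=0\}$.
\end{enumerate}
Then \eqref{estimate} holds with $\alpha=\min\{\gamma,\alpha_2\}$, where $\alpha_2>0$ is universal and $C$ depends only on universal constants and $\gamma$.
\end{cor}

\begin{proof}
The equations in Definition \ref{def-across} are in $n-1$ variables. In one variable their solutions are affine. In two variables Nirenberg's theorem gives $\|w\|_{C^{2,\bar\alpha}(B_{1/2})}\le C\sup|w|$ with universal constants (\cite{Nir}; see \cite[Chapter 4]{FR} for viscosity solutions). In case (b) the Evans--Krylov theorem \cite[Theorem 6.6]{CC} gives the same estimate. So Theorem \ref{thm-every} applies.
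\end{proof}

The $H^{2+\alpha}$ theorem of \cite[Section 5.2]{CM} is the case of (b) in which $F=F(M)$ is convex and $\varphi=\sigma=0$.

Both theorems follow from one decay lemma. For $P_0\in\Gamma$ define
\[
E(P_0,r)=r^{-2}\inf_{R\in\mathcal P}\ \sup_{\hO\cap Q_r(P_0)}|u-R|,
\]
and let $R_{P_0,r}$ be a minimizer. Write $P(x)=(x,\varphi(x,t_0),t_0)$.

\begin{lemma}\label{lem-step}
Let $0<\alpha<\alpha_0$. There are $\eta,r_0\in(0,1/4]$ and $C$, depending only on universal constants, $\alpha$ and $\gamma$, with the following property. If \textup{(A)} holds at $P_0$, $r\le r_0$ and $K'=K+\|R_{P_0,r}\|_{P_0}$, then
\begin{equation}\label{step-p}
\fint_{B'_{\kappa r/8}(x_0)}E(P(x),\eta r)^p\,dx\le\tfrac12\eta^{\alpha p}E(P_0,r)^p+C(r^\gamma K')^p .
\end{equation}
Under the hypotheses of Theorem \ref{thm-every}, and with constants depending also on $\bar\alpha,\bar C$,
\begin{equation}\label{step-point}
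E(P_0,\eta r)\le\tfrac12\eta^\alpha E(P_0,r)+Cr^\gamma K' .
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta$ be small, to be fixed below. Take $\delta=\eta^3$, and let $\epsilon\le\eta^4$ be given by Proposition \ref{prop-approx}. Choose $r_0$ with $C_0r_0^\gamma\le\epsilon/2$ and $r_0^\gamma\le\eta$. Put
\[
R=R_{P_0,r},\qquad\mu=E(P_0,r)+2C_0\epsilon^{-1}r^\gamma K' .
\]
The function $v$ of Lemma \ref{lem-rescale} is then an $\epsilon$-solution with $|v|\le1$. Let $h$ and $R_1$ be as in Proposition \ref{prop-approx}.

Let $x'\in B'_{1/8}$ and $x=x_0+\kappa rx'$. The point $T(x',0,0)=(x,\varphi_0(x),t_0)$ lies within distance $Lr^{1+\gamma}\le L\eta r$ of $P(x)$. Hence
\[
T^{-1}\big(Q_{\eta r}(P(x))\big)\subset Q_{C_1\eta}(x',0,0)
\]
for a universal $C_1\ge1$. We require $C_1\eta\le1/8$.

Let $R_2$ attain $E_h(x',C_1\eta)$, and set $R_3=R_1+R_2$. This polynomial is universally bounded in $\hQ_{C_1\eta}(x',0,0)$, so $|\partial_yR_3|\le C/\eta$ in the whole cylinder. Since $|y-y^+|\le\epsilon$ on $\Sigma$,
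\[
|v-R_3|\le\delta+(C_1\eta)^2E_h(x',C_1\eta)+C\epsilon/\eta\qquad\text{in }\Sigma\cap Q_{C_1\eta}(x',0,0).
\]
Using $R+\mu r^2R_3\circ T^{-1}\in\mathcal P$ as a competitor, we obtain
\[
E(P(x),\eta r)\le C\mu\big(E_h(x',C_1\eta)+\eta\big),\qquad C\text{ universal}.
\]
Theorem \ref{thm-flat}(i), applied to $h$ divided by a universal constant, now bounds the left side of \eqref{step-p} by $C\eta^{\alpha_0p}\mu^p$. Fixing $\eta$ with $C\eta^{\alpha_0p}\le\frac12\eta^{\alpha p}$ proves \eqref{step-p}.

Under the hypotheses of Theorem \ref{thm-every}, the operator of $h$ is $(\bar\alpha,C\bar C)$-regular across $e_n$. Take $x'=0$ and use Theorem \ref{thm-flat}(ii) with an exponent $\alpha'\in(\alpha,\min\{\alpha_0,\bar\alpha\})$. We get $E(P_0,\eta r)\le C\eta^{\alpha'}\mu$, with $C$ independent of $\eta$. This gives \eqref{step-point} for small $\eta$.
\end{proof}

We record two consequences of (A) at $P_0$. Let $r_k=\eta^kr_0$, $E_k=E(P_0,r_k)$ and $R^k=R_{P_0,r_k}$. For $r\le r_0$ the set $\hO\cap Q_r(P_0)$ contains $T(Q_1\cap\{y>1/2\})$. By equivalence of norms, every $R\in\mathcal P$ therefore satisfies
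\begin{equation}\label{norms}
|R(P_0)|+r|DR(P_0)|+r^2(|D^2R|+|R_t|)\le C\sup_{\hO\cap Q_r(P_0)}|R| .
\end{equation}
We have $|R^0|\le2K$ in $\hO\cap Q_{r_0}(P_0)$ and $|R^{k+1}-R^k|\le2r_k^2E_k$ in $\hO\cap Q_{r_{k+1}}(P_0)$. So, with $C$ depending also on $\eta$ and $r_0$,
\begin{equation}\label{Rk}
\|R^k\|_{P_0}\le C\Big(K+\sum_{j<k}E_j\Big).
\end{equation}
Moreover, suppose that $E_k\le Br_k^\alpha$ for all $k$. Summing \eqref{norms} for the differences $R^{k+1}-R^k$ shows that $R^k$ converges to some $R\in\mathcal P$ with
\begin{equation}\label{campanato}
\|R\|_{P_0}\le C(K+B),\qquad|u-R|\le C(K+B)|P-P_0|^{2+\alpha}\quad\text{in }\hO\cap Q_{1/4}(P_0).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-every}]
By \eqref{step-point}, \eqref{Rk} and $\alpha\le\gamma$,
\[
E_{k+1}\le\tfrac12\eta^\alpha E_k+C\eta^{k\alpha}\Big(K+\sum_{j\le k}E_j\Big),\qquad E_0\le r_0^{-2}K .
\]
Lemma \ref{lem-iter} gives $E_k\le CKr_k^\alpha$, and \eqref{campanato} gives \eqref{estimate}.

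Now apply Lemma \ref{lem-rescale} to the limit polynomial $R$, with $\mu=Kr^{\alpha/2}$, and let $r\to0$. Then $\epsilon\to0$, so $d$ and $\ell(0)$ stay bounded by Proposition \ref{prop-approx}(i). The quantities $\mu d$ and $\mu r\ell(0)$ do not depend on $r$, so they vanish. These are the two equations at $P_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-partial}]
The statement is local. Fix $P(x_*)\in\Gamma_{t_0}$ and $\rho>0$ such that $P(x)\in\Gamma_{t_0}$ for $|x-x_*|<3\rho$. By (A1), $x\mapsto P(x)$ is locally Lipschitz there, with a universal constant. Fix $\alpha'\in(\alpha,\alpha_*)$. Take $\eta,r_0$ from Lemma \ref{lem-step} for the exponent $\alpha'$, and decrease $r_0$ so that $r_0\le\rho$.

\emph{Step 1: decay in $L^p$.} Let $\rho_0=2\rho$ and $\rho_{k+1}=\rho_k-\kappa r_k/8$, so that $\rho_k\ge\rho$. Put
\[
I_k=\int_{B'_{\rho_k}(x_*)}E(P(x),r_k)^p\,dx .
\]
Insert \eqref{Rk} into \eqref{step-p} and integrate over $x_0\in B'_{\rho_k}(x_*)$. By Fubini's theorem and the subadditivity of $s\mapsto s^p$,
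\[
I_{k+1}\le\tfrac12\eta^{\alpha'p}I_k+C\eta^{k\gamma p}\Big(K^p+\sum_{j\le k}I_j\Big).
\]
Since $\alpha'\le\gamma$ and $I_0\le CK^p$, Lemma \ref{lem-iter} gives
\begin{equation}\label{Lp}
\int_{B'_\rho(x_*)}E(P(x),r_k)^p\,dx\le CK^pr_k^{\alpha'p}\qquad\text{for all }k .
\end{equation}

\emph{Step 2: covering.} Let
\[
Z_k=\{x\in B'_{\rho/2}(x_*):E(P(x),r_{k+1})>Kr_{k+1}^\alpha\}.
\]
There is a universal $c\in(0,1/2)$ such that $Q_{r_{k+1}}(P(x))\subset Q_{r_k}(P(x'))$ whenever $|x'-x|<cr_k$. If in addition $x\in Z_k$, then $E(P(x'),r_k)\ge\eta^2Kr_{k+1}^\alpha$. By \eqref{Lp} and Chebyshev's inequality, the $cr_k$-neighbourhood of $Z_k$ has measure at most $Cr_k^{p(\alpha'-\alpha)}$. Taking a maximal $cr_k$-separated subset, we cover $Z_k$ by at most $Cr_k^{p(\alpha'-\alpha)-(n-1)}$ balls of radius $r_k$. Hence $Z=\limsup_kZ_k$ has zero $s$-dimensional Hausdorff measure for every $s>n-1-p(\alpha'-\alpha)$. The same is true of $P(Z)$.

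If $x\in B'_{\rho/2}(x_*)\setminus Z$, then $E(P(x),r_k)\le B_xr_k^\alpha$ for all $k$ and some finite $B_x$. By \eqref{campanato}, $u$ is punctually $H^{2+\alpha}$ at $P(x)$. Letting $\alpha'\uparrow\alpha_*$ finishes the proof.
\end{proof}

\subsection{Sharpness of the assumptions}

\begin{prop}[Necessity of the tangential condition]\label{prop-necessary}
Let $F=F(M)$ be uniformly elliptic and let $b_n>0$. Suppose there are $\alpha\in(0,1]$ and $C$ such that, for every $M\in S_n$, every bounded viscosity solution of
\[
F(M+D^2u)-u_t=F(M)\ \text{ in }Q_1^+,\qquad b\cdot Du=0\ \text{ on }Q_1^*
\]
satisfies $E(0,r)\le Cr^\alpha\sup|u|$ for $0<r\le1$. Then $F$ is $(\alpha,\bar C)$-regular across $b$ for some $\bar C$.
\end{prop}

Conversely, if $F$ is regular across $b$, Theorem \ref{thm-every} with $K=\sup|u|$ gives these estimates for some $\alpha>0$.

\begin{proof}
Let $w$ be as in Definition \ref{def-across}, let $\Pi$ be the orthogonal projection onto $b^\perp$, and put $u(X,t)=w(\Pi X)$. Suppose that $\phi$ touches $u$ from above. At a boundary point $b\cdot D\phi\ge0$, because $u$ is constant along $b$.

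At an interior point we have $\phi_t\le0$, $b\cdot D\phi=0$ and $D^2\phi\,b\cdot b\ge0$. For $\delta>0$, a paraboloid with Hessian $N=D^2\phi+\delta I$ touches $u(\cdot,t)$ from above. Minimizing it along the lines parallel to $b$ gives a paraboloid that touches $w$ from above and has Hessian
\[
N'=N-\frac{Nb\otimes Nb}{Nb\cdot b}\le N .
\]
Hence $F(M+N)\ge F(M+N')\ge F(M)$, and we let $\delta\to0$. Test functions from below are symmetric, so $u$ is a solution.

Finally, restrict the estimate for $u$ to $\{y=0,\,t=0\}$, which $\Pi$ maps isomorphically onto $b^\perp$.
\end{proof}

\begin{remark}[The dimension]
Every uniformly elliptic $H$ on $S_{n-1}$ is the restriction of the uniformly elliptic operator $F(M)=H((M_{ij})_{i,j<n})+M_{nn}$. So Corollary \ref{cor-three}(a) extends to dimension $n$ if and only if universal interior $C^{2,\alpha}$ estimates hold for all uniformly elliptic equations in dimension $n-1$. For $n=4,5$ this is the open problem mentioned in the introduction.

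For $n\ge6$ it fails. By \cite{NTV}, some uniformly elliptic equation $H(D^2w)=0$ in $\R^5$ has a solution that is not twice differentiable at $0$. Take $F(M)=H((M_{ij})_{i,j\le5})+\sum_{i>5}M_{ii}$, $\beta=e_n$ and $u=w(x_1,\dots,x_5)$. The exceptional set in Theorem \ref{thm-partial} then contains a piece of a subspace of dimension $n-6$.
\end{remark}

\begin{remark}[The boundary]
The regularity of $\Gamma$ alone forces $\alpha\le\gamma$. For $n=2$ and $\omega=y+ix$, $y\ge0$, consider the harmonic function
\[
u=\operatorname{Re}\Big(\frac{\omega^2}{2}+\frac{\omega^{2+\gamma}}{2+\gamma}\Big).
\]
Then $u_y\in C^{1,\gamma}$, $u_{yy}(0)=1$ and $u_y(x,0)=-\sin(\gamma\pi/2)|x|^{1+\gamma}\le0$. So near the origin $\{u_y=0\}$ is a $C^{1,\gamma}$ graph contained in $\{y\ge0\}$. Above this graph $u$ solves \eqref{main} for the heat operator, with $\beta=e_2$ and $f=g=\sigma=0$. But $u(0,y)=y^2/2+y^{2+\gamma}/(2+\gamma)$.
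\end{remark}

\appendix
\section{Auxiliary Results}

\begin{prop}[Closedness]\label{prop-closed}
Let $G_j\in\mathcal G$ converge locally uniformly to $G$.
\begin{enumerate}
\item[(i)] Let $v_j$ be $\epsilon_j$-solutions on $\Sigma_j$ with data $(G_j,d_j,\ell_j)\to(G,d,\ell)$ and $\epsilon_j\to0$. Suppose that $v\in C(\hQ_1)$ is bounded and that $\sup_{\Sigma_j\cap Q_\tau}|v_j(x,y,t)-v(x,y^+,t)|\to0$ for all $\tau<1$. Then $v$ is a $0$-solution with data $(G,d,\ell)$.
\item[(ii)] If every $G_j$ is $(\bar\alpha,\bar C)$-regular across $e_n$, then so is $G$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $\phi$ touch $v$ from above at $P_0$. Adding $|X-X_0|^4+(t-t_0)^2$, we make the contact strict in $\overline{Q_r(P_0)}\cap\{y\ge0\}$. The points $(x_0,\max\{y_0,2\epsilon_j\},t_0)$ lie in $\Sigma_j$ and tend to $P_0$. Hence the maximum points $P_j$ of $v_j-\phi$ on $\Sigma_j\cap\overline{Q_r(P_0)}$ tend to $P_0$. One of the two alternatives of Definition \ref{def-eps} holds at infinitely many $P_j$, and it passes to the limit. Test functions from below are symmetric.

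(ii) Let $w\in C(\overline{B_1'})$ solve $G(M+D^2w\oplus0)=G(M)$. Let $w_j$ solve the same equation for $G_j$, with the same boundary values. By (K4), stability and uniqueness, $w_j\to w$ uniformly. The inequality of Definition \ref{def-across} passes to the limit.
\end{proof}

\begin{lemma}\label{lem-iter}
Let $\theta\in(0,1)$, $D\ge1$ and $I_k\ge0$. Suppose that $I_0\le B$ and
\[
I_{k+1}\le\frac\theta2I_k+D\theta^k\Big(B+\sum_{j\le k}I_j\Big)\qquad\text{for }k\ge0 .
\]
Then $I_k\le C(D,\theta)B\theta^k$.
\end{lemma}

\begin{proof}
Put $J_k=\theta^{-k}I_k$, $S_{-1}=B$ and $S_k=B+\sum_{j\le k}I_j$. Then $J_{k+1}\le J_k/2+(D/\theta)S_k$. Since $S_k$ is nondecreasing, induction gives $J_k\le(2D/\theta)S_{k-1}$. Therefore $S_k\le(1+2D\theta^{k-1})S_{k-1}$. The product of these factors converges, so $S_k\le CB$ and $J_k\le CB$.
\end{proof}

\end{document}
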